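\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[nottoc]{tocbibind}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\Ra{{\rm Ra}}
\def\Pr{{\rm Pr}}
\def\Nu{{\rm Nu}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Lower bounds on Nusselt number at finite Prandtl number for approximate solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Rayleigh--B\'enard convection between flat no-slip plates. Choffrut, Nobili and Otto proved that, up to logarithms, $\Nu\lesssim\Ra^{1/3}$ for $\Pr\gtrsim\Ra^{1/3}$ and $\Nu\lesssim(\Ra/\Pr)^{1/2}$ for smaller $\Pr$. We show that the second bound, the position of the crossover and Howard's exponent $\frac12$ are optimal, up to logarithms, in a class of approximate solutions to which their proof applies. For every $\Pr\le c\Ra^{1/3}$ we construct smooth time-periodic fields with
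$\Nu\gtrsim\big(\Ra/(\Pr+\ln^4\Ra)\big)^{1/2}$.
They satisfy the temperature equation and the mean energy balance exactly, and the Navier--Stokes equations up to an error which does no work on average and is arbitrarily small after one integration in time. The error is not small pointwise, and optimality for exact solutions remains open.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}

A layer of fluid with a hot floor and a cold ceiling is described, in the Boussinesq approximation and in thermal units, by
\begin{equation}\label{RB}
\left\{\begin{array}{rcll}
\partial_tT+u\cdot\nabla T-\Delta T&=&0 &\text{for }0<z<1,\\
\frac1\Pr(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla p&=&\Ra\,Te_z&\text{for }0<z<1,\\
\nabla\cdot u&=&0&\text{for }0<z<1,\\
u=0,\qquad T&=&1-z&\text{for }z\in\{0,1\}.
\end{array}\right.
\end{equation}
The dimension is $d\ge2$, and all functions are $L$-periodic in the horizontal variables. Writing $\langle\cdot\rangle$ for the horizontal and long-time average, the Nusselt number is
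\[
\Nu=\int_0^1\langle Tu^z-\partial_zT\rangle\,dz=1+\int_0^1\langle Tu^z\rangle\,dz .
\]

Two laws compete at large Rayleigh number $\Ra$. Marginal stability of the boundary layers suggests $\Nu\sim\Ra^{1/3}$ \cite{Ma}. The ``ultimate'' theories predict the exponent $\frac12$, with a prefactor $\Pr^{1/2}$ at small Prandtl number \cite{Kr,Sp} and, in the model of \cite{SL}, a prefactor $\Pr^{-1/2}$ at large Prandtl number, up to logarithms.

On the rigorous side, the bound $\Nu\lesssim\Ra^{1/2}$ holds for all $\Pr$ \cite{Ho,DC}. Its proof needs only the temperature equation and the energy balance. At $\Pr=\infty$ the exponent drops to $\frac13$ \cite{CD}; see \cite{DOR,OS,CM} for the logarithmic corrections. Choffrut, Nobili and Otto \cite{CNO} connected the two results by proving
\begin{equation}\label{CNO}
\Nu\lesssim(\Ra\ln\Ra)^{\frac13}+\Big(\frac{\Ra\ln\Ra}{\Pr}\Big)^{\frac12}.
\end{equation}
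They treat $u\cdot\nabla u$ as a force in the non-stationary Stokes equations and control it, in a weighted $L^1$ norm, by Hardy's inequality. For stress-free plates in two dimensions, vorticity balances give the exponents $\frac5{12}$ \cite{WD} and $\frac25$ \cite{DJLW} for all $\Pr$, but these arguments do not apply to no-slip plates.

Whether the exponents in (\ref{CNO}) can be improved is open. We know of no published proof that $\Nu$ is even unbounded on solutions of (\ref{RB}). F\"oldes and Park \cite{FP} obtained a growing lower bound after adding noise, at $\Pr=\infty$ and for stress-free plates.

The closest results on optimality discard the momentum equation. Tobasco and Doering \cite{TD,DT}, following the multi-scale optimizers of Busse \cite{Bu}, built steady branching flows which obey the energy balance and have $\Nu\gtrsim\Ra^{1/2}/\ln^2\Ra$. Kumar \cite{Ku} removed the logarithm in three dimensions. Limitations of the background field method are studied in \cite{NO,DK}. The flows of \cite{TD,DT,Ku} are constrained only by their dissipation, so they are insensitive to $\Pr$. They do not decide whether the factor $\Pr^{-1/2}$ in (\ref{CNO}), which comes from the momentum equation, is all that this equation can give.

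\subsection{Main results}

We keep the momentum equation and allow an error in it. Fix an integer $m\ge1$ and an exponent $1\le q<2$. For $f$ with period $\tau$ in time, let
\[
\tn f=\Big(\frac1\tau\int_0^\tau\|f(t)\|_{C^m}^q\,dt\Big)^{\frac1q}.
\]

\begin{definition}
Let $\eta>0$. An \emph{$\eta$-solution} is a smooth time-periodic triple $(u,T,p)$ which satisfies the first, third and fourth lines of (\ref{RB}), the energy balance
\begin{equation}\label{energy}
\int_0^1\langle|\nabla u|^2\rangle\,dz=\Ra(\Nu-1),
\end{equation}
and
\begin{equation}\label{approx}
\tfrac1\Pr(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla p=\Ra\,Te_z+\partial_tG+g,
\end{equation}
where $G$ and $g$ are smooth, have the same period, and satisfy $\tn G+\tn g\le\eta$.
\end{definition}

Testing (\ref{approx}) with $u$ shows that (\ref{energy}) holds exactly when the error $\partial_tG+g$ does no work on average. Thus all the dissipation is paid for by buoyancy. The maximum principle gives $0\le T\le1$.

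The known upper bounds do not distinguish $\eta$-solutions from solutions. This is immediate for $\Nu\lesssim\Ra^{1/2}$. In the Appendix we check that (\ref{CNO}) also holds for them when $\eta$ is small. Our main result is a matching lower bound.

\begin{theorem}[Lower bound on the Nusselt number]\label{th1}\ \\
There is a universal constant $c>0$, and for each $L$ a number $\Ra_0$, such that the following holds. Let
\begin{equation}\label{range}
\Ra\ge\Ra_0\qquad\text{and}\qquad0<\Pr\le c\,\Ra^{\frac13}.
\end{equation}
Then for all $d\ge2$, $m\ge1$, $1\le q<2$ and $\eta>0$ there is an $\eta$-solution with
\begin{equation}\label{lower}
\Nu\ge c\,\Big(\frac{\Ra}{\Pr+\ln^4\Ra}\Big)^{\frac12}.
\end{equation}
\end{theorem}

In the range (\ref{range}), and for $\eta$ small, the largest Nusselt number of an $\eta$-solution is therefore known up to a factor $(\ln\Ra)^{1/2}$ if $\Pr\ge\ln^4\Ra$, and up to a factor $\ln^2\Ra$ otherwise. In particular, no estimate that is stable under errors of this kind can
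\begin{itemize}
\item extend the bound $\Ra^{1/3}$ to $\Pr=\Ra^\alpha$ for any $\alpha<\frac13$;
\item lower the exponent $\frac12$ at any fixed $\Pr$, even in two dimensions;
\item give Spiegel's scaling $(\Pr\,\Ra)^{1/2}$ as an upper bound for $\Pr\to0$.
\end{itemize}

Theorem \ref{th1} falls short of the statement one would like to have, namely (\ref{lower}) for solutions of (\ref{RB}). The force $\partial_tG$ is large pointwise, the velocities are unbounded as $\eta\to0$, and the energy balance is imposed only globally and on average. The theorem also says nothing about $\Pr\gg\Ra^{1/3}$.

We deduce it from a statement on the Reynolds-averaged equations. For a time-independent field $v$, let $\E(v)=\int_0^1\langle|\nabla v|^2\rangle dz$. We call $v$ \emph{admissible} if it is smooth, divergence-free and zero near the plates.

\begin{theorem}[Reynolds-averaged convection]\label{th2}\ \\
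Assume (\ref{range}). There are an admissible field $\bar u$ and a smooth function $\bar T$ with
\begin{equation}\label{heat}
\bar u\cdot\nabla\bar T=\Delta\bar T,\qquad\bar T=1-z\ \text{ for }z\in\{0,1\},
\end{equation}
whose Nusselt number $N$ satisfies $N\ge2$ and $N\gtrsim(\Ra/(\Pr+\ln^4\Ra))^{1/2}$, with the following property. For all $m$ and $\eta>0$ there are admissible fields $v_1,\dots,v_n$ and smooth $\bar p$, $g_0$ such that $\|g_0\|_{C^m}\le\eta$ and
\begin{gather}
\frac1\Pr\Big(\bar u\cdot\nabla\bar u+\sum_iv_i\cdot\nabla v_i\Big)-\Delta\bar u+\nabla\bar p=\Ra\,\bar Te_z+g_0,\label{RANS}\\
\E(\bar u)+\sum_i\E(v_i)\le\tfrac12\Ra(N-1).\label{budget}
\end{gather}
\end{theorem}

The content of Theorem \ref{th2} lies in (\ref{budget}). The Reynolds stress is carried by actual velocity fields, and their dissipation is included in the budget.

\subsection{Idea of the proof}

To have $\Nu\sim1/\delta$, the flow must reach the velocity $1/\delta$ at the distance $\delta$ from a plate. The viscous force there is of size $\delta^{-3}$. If $\delta\ll\Ra^{-1/3}$, buoyancy cannot balance it, so the fluctuations $v$ have to. The inequality behind (\ref{CNO}),
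\begin{equation}\label{hardy}
\int_0^1\langle|v\cdot\nabla v|\rangle\frac{dz}{z(1-z)}\lesssim\E(v),
\end{equation}
shows that this costs a dissipation of at least $\Pr\,\delta^{-3}$. Since $\Ra/\delta$ is available, one finds $\delta^{-2}\lesssim\Ra/\Pr$. We turn this count into a construction in three steps.

First we solve (\ref{heat}) exactly, by prescribing the isotherms and computing a velocity from them. Using the isotherms as coordinates is classical in the theory of effective diffusivity \cite{Na,WDA}. We corrugate them more and more finely towards the plates, with the branching structure of \cite{Bu,TD}. This gives control of all derivatives of $\bar u$ and $\bar T$.

Next we show that the cost predicted by (\ref{hardy}) is attained. A force of size $F$ in a layer at a distance $h$ from the plate, with any horizontal wavenumber $k\gtrsim1/h$, equals $\sum v_i\cdot\nabla v_i$ up to a gradient, with $\sum\E(v_i)\lesssim F$. The cost does not grow with $k$, because each eddy pairs a small wave with a strong horizontal stream, and the stream dissipates little. Cancelling the buoyancy force in this way costs $\Pr\,\Ra$. This is affordable as long as $\Pr\lesssim1/\delta$, which is the range (\ref{range}).

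Finally we run the eddies one after the other, in short and intense bursts. They are then of order one in $L^2_t$ and small in $L^q_t$. Producing a force by fast oscillations is the extension principle of Agrachev and Sarychev \cite{AS} and underlies convex integration \cite{DLS}. The concentration in time is taken from Cheskidov and Luo \cite{CL}.

\subsection{Notations}

All fields that we construct depend only on the first horizontal coordinate $x$, on $z$ and on $t$, and take values in the $(x,z)$-plane. We write $u=(u',u^z)$ and
\[
\nabla^\perp\psi=(-\partial_z\psi,\partial_x\psi),\qquad\curl u=\partial_xu^z-\partial_zu' .
\]
Thus $\curl\nabla^\perp\psi=\Delta\psi$, and $\curl(u\cdot\nabla u)=u\cdot\nabla\curl u$ if $u$ is divergence-free. The average in $x$ is $\langle\cdot\rangle'$. If $\langle f\rangle'=0$, then $\partial_x^{-1}f$ is the primitive with zero average. We put $\dist(z)=\min\{z,1-z\}$.

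The symbols $\lesssim$ and $\sim$ hide universal constants. A constant $C$ may depend on the data named in the context.

\section{Proof of Theorem \ref{th1}}

We assume Theorem \ref{th2} and the following stability estimate, which is proved in Section \ref{tec}.

\begin{lemma}\label{lemT}
Let $\bar u,\bar T$ be as in Theorem \ref{th2}, and let $l>m+\frac d2$ be an integer. Let $w$ be smooth, divergence-free, zero in a fixed neighborhood of the plates, and $\tau$-periodic in time with $\tau\le1$. Put $\omega=\frac1\tau\int_0^\tau\|w\|_{C^l}dt$.

Then the temperature equation with $u=\bar u+w$ has a unique $\tau$-periodic solution $T$. It is smooth and depends continuously on $w$ in $L^\infty_tL^2$. If $\omega\le1/C$, then
\[
\sup_t\|T-\bar T\|_{C^m}\le C\omega^{\frac12},
\]
where $C$ depends only on $\bar u,\bar T,l,d,L$.
\end{lemma}

Take $v_1,\dots,v_n$ from Theorem \ref{th2} with $\|g_0\|_{C^m}\le\eta/2$. Add the shear flow $v_0=\beta U_0(z)e_x$, where $U_0\in C_c^\infty(0,1)$, $\int(U_0')^2=1$ and $0\le\beta^2\le\Ra\,N$. Since $v_0\cdot\nabla v_0=0$, equation (\ref{RANS}) is unchanged, while $\E(v_0)=\beta^2$. In this section $C$ may depend on all these fields and on $\Ra$ and $\Pr$, but not on $\beta$ or on the small parameter $\sigma$ below.

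Fix $A\in C_c^\infty(0,1)$ with $\int A=0$ and $\int A^2=1$. For $0<\sigma<\frac1{n+1}$ and $0\le i\le n$, let $a_i$ be the $\sigma$-periodic function with
\[
a_i(t)=\sigma^{-\frac12}A(t/\sigma^2-i)\qquad\text{for }0\le t<\sigma .
\]
The $a_i$ have disjoint supports, mean $0$ and mean square $1$. The mean of $|a_i|^q$ is $\sigma^{1-q/2}\int|A|^q$. The function $b_i(t)=\int_0^t(a_i^2-1)$ is $\sigma$-periodic and $|b_i|\le\sigma$. Set
\[
w=\sum_{i=0}^na_iv_i,\qquad u=\bar u+w,\qquad p=\bar p,
\]
and let $T$ be given by Lemma \ref{lemT}. Here $\omega\le C\sigma^{1/2}$, so that
\begin{equation}\label{Tclose}
\sup_t\|T-\bar T\|_{C^m}\le C\sigma^{\frac14}.
\end{equation}

Because the supports are disjoint, $w\cdot\nabla w=\sum a_i^2\,v_i\cdot\nabla v_i$. Subtracting (\ref{RANS}), we obtain (\ref{approx}) with
\begin{align*}
G&=\frac1\Pr\Big(w+\sum_ib_i\,v_i\cdot\nabla v_i\Big),\\
g&=g_0+\frac1\Pr(\bar u\cdot\nabla w+w\cdot\nabla\bar u)-\Delta w-\Ra(T-\bar T)e_z .
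\end{align*}
Therefore
\[
\tn G+\tn g\le\frac\eta2+C\big(\sigma^{\frac1q-\frac12}+\sigma^{\frac14}\big),
\]
which is at most $\eta$ for small $\sigma$, since $q<2$.

It remains to arrange (\ref{energy}). The Nusselt number $\Nu(\beta)$ of $(u,T)$ is continuous in $\beta$. By (\ref{Tclose}) and $0\le T\le1$,
\[
|\Nu(\beta)-N|\le\int_0^1\langle|w|+|\bar u|\,|T-\bar T|\rangle\,dz\le C\sigma^{\frac14}.
\]
We take $\sigma$ so small that this is less than $\frac12$. On the other hand, the properties of the $a_i$ give
\[
\int_0^1\langle|\nabla u|^2\rangle\,dz=\E(\bar u)+\sum_{i=1}^n\E(v_i)+\beta^2 .
\]
For $\beta=0$ this is smaller than $\Ra(\Nu(\beta)-1)$, by (\ref{budget}) and $N\ge2$. For $\beta^2=\Ra\,N$ it is larger. Hence (\ref{energy}) holds for some intermediate $\beta$. Since $\Nu\ge N/2$, we obtain (\ref{lower}) after decreasing $c$ if necessary. \qed

\section{The Reynolds-averaged problem}

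\subsection{From the isotherms to the velocity}

Let $Z(x,s)$ be smooth and $L$-periodic in $x$, with $\partial_sZ>0$, and with $Z=s$ for $s$ near $0$ and $1$. The graphs $z=Z(x,s)$ foliate the layer and define a label $s=s(x,z)$. Put
\begin{equation}\label{QK}
Q=\frac{1+(\partial_xZ)^2}{\partial_sZ},\qquad K(s)=\langle Q(\cdot,s)\rangle',\qquad\frac1N=\int_0^1\frac{ds}{K(s)} .
\end{equation}
One may think of $K$ as the conductance across the graph with label $s$. The next lemma shows that any such foliation consists of the isotherms of an exact solution of (\ref{heat}).

\begin{lemma}\label{lemIso}
Define $\bar T$ and $\psi$, as functions of $(x,z)$, by
\begin{align}
\bar T(x,Z(x,s))&=1-N\int_0^s\frac{d\tilde s}{K(\tilde s)},\label{defT}\\
\psi(x,Z(x,s))&=-\partial_xZ+K\,\partial_s\partial_x^{-1}\Big(\frac QK-1\Big).\label{defpsi}
\end{align}
Then $\bar u=\nabla^\perp\psi$ is admissible, (\ref{heat}) holds, and the Nusselt number is $N$. If $Z$ is even in $x$, then $\bar T$ is even and $\psi$ is odd in $x$.
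\end{lemma}

\subsection{Branching isotherms}

Let $J$ be a large integer. For $1\le j\le J$ set
\begin{equation}\label{param}
h_j=2^{-j},\quad\delta=h_J,\quad\rho_j=\max\Big\{\Big(\frac\delta{h_j}\Big)^{\frac13},\frac1J\Big\},\quad\lambda_j=\Big(\frac{h_j}{\delta\rho_j}\Big)^{\frac12}\ge1 .
\end{equation}
At the distance $h_j$ from the plates, $\lambda_j$ will be the slope of the isotherms and $\rho_j$ the size of the temperature drop. Note that
\begin{equation}\label{sums}
\sum_j\rho_j\lesssim1,\qquad\sum_j\rho_j^{-3}\le J^4,\qquad\sum_j\frac\delta{h_j\rho_j^2}\le\sum_j\Big(\frac\delta{h_j}\Big)^{\frac13}\lesssim1 .
\end{equation}

We assume $\delta^{-1/2}\ge2\pi/L$. Then $\lambda_j/h_j\ge2\pi/L$, and we can choose
\[
k_j\in\tfrac{2\pi}L\{1,2,4,\dots\}\qquad\text{with}\qquad\lambda_j\le k_jh_j<2\lambda_j .
\]
Let $\kappa_j=\min\{k_i:|i-j|\le3\}$. For $|i-j|\le3$ we have $\lambda_i\sim\lambda_j$, and $k_i/\kappa_j$ is an integer bounded by a universal constant. Moreover
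\begin{equation}\label{kappa}
\kappa_jh_j\sim\lambda_j,\qquad\kappa_jh_j\ge\tfrac18 .
\end{equation}

Fix a smooth non-decreasing function $H$ with $H=0$ on $(-\infty,0.6]$ and $H=1$ on $[0.9,\infty)$. Put $H_0=0$, $H_j(z)=H(\dist(z)/h_j)$ and $\chi_j=H_j-H_{j-1}$. Then:
\begin{itemize}
\item $\chi_j\ge0$ is smooth, and its $n$th derivative is at most $C_nh_j^{-n}$;
\item $\chi_j$ is supported in one or two disjoint intervals of length at most $2h_j$, contained in $I_j=\{h_j/2\le\dist\le2h_j\}$;
\item at most two of the $\chi_j$ are nonzero at any point, and $\sum_{j\le i}\chi_j=1$ where $\dist\ge h_i$.
\end{itemize}
We choose the isotherms
\begin{equation}\label{Z}
Z(x,s)=s+a\sum_{j=1}^{J-1}h_j\chi_j(s)\cos(k_jx).
\end{equation}
Here $a>0$ is a universal constant, so small that $\frac12\le\partial_sZ\le\frac32$ and $|Z-s|\le\frac14\dist(s)$.

We write $F=O_j(B)$ if, for $z\in I_j$, the function $F(x,z)$ has period $2\pi/\kappa_j$ in $x$ and
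\[
|\partial_x^{n_1}\partial_z^{n_2}F|\le C_{n_1,n_2}\,B\,\kappa_j^{n_1}h_j^{-n_2}\qquad\text{for all }n_1,n_2\ge0,
\]
with constants that depend only on $n_1$ and $n_2$.

\begin{proposition}\label{prop}
For the isotherms (\ref{Z}), the fields of Lemma \ref{lemIso} satisfy $N\sim1/\delta$ and
\[
\psi=O_j(\lambda_j),\qquad\partial_x\bar T=O_j(\kappa_j\rho_j)\qquad\text{for }1\le j\le J.
\]
Both $\psi$ and $\partial_x\bar T$ vanish where $\dist(z)\le\delta$.
\end{proposition}

\begin{proof}
Where $\dist(s)\le\delta$ we have $Z=s$ and $Q=K=1$. This gives the last claim, and also $1/N\ge2\delta$.

We first work in the variables $(x,s)$ on $\tilde I_j=\{h_j/4\le\dist(s)\le4h_j\}$, and use the symbol $\tilde O_j$ there with the same meaning as $O_j$. Only terms with $|i-j|\le3$ contribute to (\ref{Z}) on $\tilde I_j$. Hence
\[
Z-s=\tilde O_j(h_j),\qquad\partial_xZ=\tilde O_j(\lambda_j),\qquad Q=\tilde O_j(\lambda_j^2),\qquad K=\tilde O_j(\lambda_j^2).
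\]

We claim that $K\gtrsim\lambda_j^2$ on $\tilde I_j$. Terms of (\ref{Z}) with different wavenumbers are orthogonal, and terms with the same wavenumber have amplitudes of the same sign. Therefore
\[
K\ge\frac23\big(1+\langle(\partial_xZ)^2\rangle'\big)\ge\frac23\Big(1+\frac{a^2}2\sum_{i<J}\lambda_i^2\chi_i^2\Big).
\]
If $\dist(s)\ge2\delta$, then $\sum_{i<J}\chi_i^2\ge\frac12$ and the claim follows. If $\dist(s)<2\delta$, then $h_j\le8\delta$, so $\lambda_j\lesssim1$ and the claim follows as well.

Consequently $1/K=\tilde O_j(\lambda_j^{-2})$. By (\ref{param}) and (\ref{sums}),
\[
\frac1N\lesssim\delta+\sum_j\frac{h_j}{\lambda_j^2}=\delta\Big(1+\sum_j\rho_j\Big)\lesssim\delta .
\]
Since $Q/K-1=\tilde O_j(1)$ has zero average in $x$, the right-hand side of (\ref{defpsi}) is
\[
\tilde O_j(\lambda_j)+\tilde O_j\Big(\frac{\lambda_j^2}{\kappa_jh_j}\Big)=\tilde O_j(\lambda_j).
\]

We now return to the variables $(x,z)$. If $z\in I_j$, then $s(x,z)\in\tilde I_j$, because $|Z-s|\le\frac14\dist(s)$. In the rescaled variables $(\kappa_jx,s/h_j)$, the map $(x,s)\mapsto(x,Z)$ has universally bounded derivatives of each order, and its Jacobian is at least $\frac12$. Hence $s(x,z)-z=O_j(h_j)$, and composition with $s(x,z)$ turns $\tilde O_j(B)$ into $O_j(B)$. This proves $\psi=O_j(\lambda_j)$. Finally,
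\[
\partial_x\bar T=-\frac N{K(s)}\,\partial_xs=O_j\Big(\frac{\kappa_jh_j}{\delta\lambda_j^2}\Big)=O_j(\kappa_j\rho_j).\qedhere
\]
\end{proof}

\subsection{Eddies with a prescribed Reynolds force}

The following lemma is the converse of (\ref{hardy}) that we need. A force with curl $r(z)\sin kx$ has size $|r|/k$, and the lemma produces it at a cost of that order.

\begin{lemma}\label{lemEddy}
Let $r\in C_c^\infty(0,1)$ be supported in an interval of length at most $2h$, whose distance from $\{0,1\}$ is at least $h/2$. Let $k$ be a multiple of $2\pi/L$ with $kh\ge\frac18$, and put
\[
M=\max_{0\le i\le3}h^i\|r^{(i)}\|_{L^\infty}.
\]
Then there are admissible fields $v_1,\dots,v_4$ with
\[
\sum_{i=1}^4\curl(v_i\cdot\nabla v_i)=r(z)\sin kx,\qquad\sum_{i=1}^4\E(v_i)\lesssim\frac Mk .
\]
\end{lemma}

\subsection{Proof of Theorem \ref{th2}}

Let $\bar u=\nabla^\perp\psi$ and $\bar T$ be the fields of Proposition \ref{prop}. We choose $J$ in Step 4.

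\medskip\noindent\emph{Step 1: dissipation of the mean flow.}
On $I_j$ we have $|\nabla\bar u|\lesssim\lambda_j\kappa_j^2$, by (\ref{kappa}). Therefore
\begin{equation}\label{meandiss}
\E(\bar u)\lesssim\sum_jh_j\lambda_j^2\kappa_j^4\lesssim\sum_j\frac{\lambda_j^6}{h_j^3}=\delta^{-3}\sum_j\rho_j^{-3}\le\delta^{-3}J^4 .
\end{equation}

\noindent\emph{Step 2: the missing force.}
Taking the curl of (\ref{RANS}) with $g_0=0$, we see that $\sum\curl(v_i\cdot\nabla v_i)$ should equal
\[
r:=-\bar u\cdot\nabla\Delta\psi+\Pr\,\Delta^2\psi+\Pr\,\Ra\,\partial_x\bar T .
\]
This function is odd in $x$ and vanishes where $\dist(z)\le\delta$. In particular $r=\sum_{j\le J}\chi_jr$.

Each of the two terms of $\bar u\cdot\nabla\Delta\psi=\partial_x\psi\,\partial_z\Delta\psi-\partial_z\psi\,\partial_x\Delta\psi$ is $O_j(\lambda_j^2\kappa_j^3/h_j)=O_j(\lambda_j\kappa_j^4)$. Also $\Delta^2\psi=O_j(\lambda_j\kappa_j^4)$. Hence
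\[
r=O_j(\kappa_jF_j),\qquad F_j:=(1+\Pr)\lambda_j\kappa_j^3+\Pr\,\Ra\,\rho_j .
\]
Since $\lambda_j\kappa_j^3\sim\lambda_j^4/h_j^3=\delta^{-3}\cdot\delta/(h_j\rho_j^2)$, the bounds (\ref{sums}) give
\begin{equation}\label{sumF}
\sum_jF_j\lesssim(1+\Pr)\delta^{-3}+\Pr\,\Ra .
\end{equation}

\noindent\emph{Step 3: the eddies.}
Expand
\[
\chi_jr=\sum_{n\ge1}r_{j,n}(z)\sin(n\kappa_jx).
\]
The series converges in $C^\infty$. One integration by parts in $x$ gives
\[
\max_{0\le i\le3}h_j^i\|r_{j,n}^{(i)}\|_{L^\infty}\lesssim\frac{\kappa_jF_j}n .
\]
Fix $n_0$. For each $j\le J$, each $n\le n_0$ and each of the (at most two) intervals supporting $\chi_j$, apply Lemma \ref{lemEddy} with $h=h_j$ and $k=n\kappa_j$. We obtain finitely many admissible fields $v_i$. Whatever $n_0$ is, they satisfy
\begin{equation}\label{eddydiss}
\sum_i\E(v_i)\lesssim\sum_j\sum_{n\ge1}\frac{F_j}{n^2}\lesssim(1+\Pr)\delta^{-3}+\Pr\,\Ra .
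\end{equation}
Define
\[
g_0=\frac1\Pr\sum_j\sum_{n>n_0}\frac{r_{j,n}(z)}{n\kappa_j}\cos(n\kappa_jx)\,e_z .
\]
For large $n_0$ we have $\|g_0\|_{C^m}\le\eta$. By construction,
\[
\Pr\,\curl g_0=\sum_i\curl(v_i\cdot\nabla v_i)-r .
\]
This says that the field
\[
\frac1\Pr\Big(\bar u\cdot\nabla\bar u+\sum_iv_i\cdot\nabla v_i\Big)-\Delta\bar u-\Ra\,\bar Te_z-g_0
\]
is curl-free. Its horizontal component vanishes near the plates, so its circulation over a horizontal period is zero. It is therefore equal to $-\nabla\bar p$ with $\bar p$ periodic, and (\ref{RANS}) holds.

\medskip\noindent\emph{Step 4: choice of $J$.}
By (\ref{meandiss}), (\ref{eddydiss}) and Proposition \ref{prop}, there are universal constants $C_1,c_1>0$ such that, for $J$ large,
\[
\E(\bar u)+\sum_i\E(v_i)\le C_1\big((\Pr+J^4)\delta^{-3}+\Pr\,\Ra\big),\qquad\frac{N-1}2\ge\frac{2c_1}\delta .
\]
Put $c_2=\min\{1,c_1/C_1\}$, and let $J$ be the largest integer with
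\[
\delta^{-2}=4^J\le\frac{c_2\,\Ra}{\Pr+\ln^4\Ra}.
\]
Under (\ref{range}) we have $\delta\lesssim\Ra^{-1/3}$. So all largeness conditions on $J$, including $\delta^{-1/2}\ge2\pi/L$ and $N\ge2$, hold for $\Ra\ge\Ra_0(L)$. Moreover $J\le\ln\Ra$, whence
\[
C_1(\Pr+J^4)\delta^{-3}\le c_1\frac\Ra\delta .
\]
By the maximality of $J$ and by (\ref{range}),
\[
(\Pr\,\delta)^2\le\frac{4\Pr^2(\Pr+\ln^4\Ra)}{c_2\,\Ra}\le\frac4{c_2}\Big(c^3+c^2\frac{\ln^4\Ra}{\Ra^{1/3}}\Big).
\]
If the universal constant $c$ is small enough, this gives $C_1\Pr\,\Ra\le c_1\Ra/\delta$. The two estimates together yield (\ref{budget}). Finally,
\[
N\sim\frac1\delta\sim\Big(\frac\Ra{\Pr+\ln^4\Ra}\Big)^{\frac12}.
\]
This completes the proof. \qed

\section{Proof of the technical lemmas}\label{tec}

\subsection{Proof of Lemma \ref{lemT}}

The difference $\theta=T-\bar T$ has to solve
\[
\partial_t\theta+u\cdot\nabla\theta-\Delta\theta=-w\cdot\nabla\bar T,\qquad\theta=0\ \text{ for }z\in\{0,1\}.
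\]
Extend $\theta$, $u^z$ and the right-hand side oddly across the plates, and extend $u'$ evenly. Since $u$ and $w$ vanish near the plates, we obtain an equation with smooth coefficients on a torus, which preserves oddness in $z$.

Let $W(t)=\|w(t)\|_{C^l}$. Testing with $\theta$ gives
\[
\frac d{dt}\|\theta\|_{L^2}\le-\pi^2\|\theta\|_{L^2}+CW .
\]
The same estimate without source shows that the period map is an affine strict contraction of $L^2$. Hence there is a unique periodic solution. It is smooth by parabolic regularity. Applying the estimate to the difference of two such solutions gives the continuity in $w$. Periodicity and $\tau\le1$ imply $\sup_t\|\theta\|_{L^2}\le C\omega$.

Let $Y=\|\nabla^l\theta\|_{L^2}$ and assume $\omega\le1$. Differentiate the equation $l$ times and test with $\nabla^l\theta$. The transport term of top order drops out because $\nabla\cdot u=0$, and we find
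\[
\frac d{dt}Y^2+2\|\nabla^{l+1}\theta\|_{L^2}^2\le C(1+W)\big(Y^2+\|\theta\|_{L^2}^2\big)+CWY .
\]
We absorb the term $CY^2$ by the interpolation inequality $Y^2\le\varepsilon\|\nabla^{l+1}\theta\|_{L^2}^2+C_\varepsilon\|\theta\|_{L^2}^2$, and use $Y\le1+Y^2$. This gives
\[
\frac d{dt}Y^2\le(CW-1)Y^2+C(W+\omega^2).
\]
If $C\omega\le\frac12$, the integral of $CW-1$ over a period is at most $-\tau/2$. Gronwall's inequality and periodicity then give $\sup_tY^2\le C\omega$. The claim follows from the embedding $H^l\subset C^m$. \qed

\subsection{Proof of Lemma \ref{lemIso}}

Write $\bar T=f(s)$ with $f'=-N/K$, and $\Psi(x,s)=\psi(x,Z(x,s))$. Subscripts denote derivatives in the variables $(x,s)$. We have $\nabla s=(-Z_x,1)/Z_s$, and for any vector field $V=(V',V^z)$,
\[
Z_s\,\nabla\cdot V=(Z_sV')_x+(V^z-Z_xV')_s .
\]
Taking $V=\nabla\bar T=f'\nabla s$ gives
\[
Z_s\,\Delta\bar T=-f'Z_{xx}+(f'Q)_s .
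\]
On the other hand,
\[
Z_s\,\bar u\cdot\nabla\bar T=f'\,(\bar u^z-Z_x\bar u')=f'\,\Psi_x .
\]
After division by $f'=-N/K$, the equation $\bar u\cdot\nabla\bar T=\Delta\bar T$ becomes
\[
\Psi_x=-Z_{xx}+K\Big(\frac QK\Big)_s .
\]
Since $\langle Q/K\rangle'=1$ for every $s$, formula (\ref{defpsi}) is well defined and solves this equation.

The boundary values $f(0)=1$ and $f(1)=0$ follow from (\ref{QK}). Near the plates $Q=K=1$, so $\psi=0$ and $\partial_z\bar T=-N$ there. The flux $\langle\bar T\bar u^z-\partial_z\bar T\rangle'$ does not depend on $z$, by (\ref{heat}), and so equals $N$. If $Z$ is even in $x$, then $Q$ is even, and both terms of (\ref{defpsi}) are odd. \qed

\subsection{Proof of Lemma \ref{lemEddy}}

We may assume $M>0$. Let $I$ be the interval supporting $r$, and put $\Lambda=\partial_z^2-k^2$.

\medskip\noindent\emph{A stream and a wave.}
Let $U,b\in C_c^\infty(0,1)$, with $b$ supported in $I$ and $U$ affine on $I$. Consider the two fields
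\[
v=U(z)e_x+\nabla^\perp\big(b(z)\cos kx\big),\qquad\tilde v=\nabla^\perp\big(b(z)\sin kx\big).
\]
We have $\curl v=-U'+(\Lambda b)\cos kx$ and $U''b=0$. A direct computation gives
\begin{align*}
v\cdot\nabla\curl v&=-kU(\Lambda b)\sin kx+k\big(b'\Lambda b-b\,(\Lambda b)'\big)\sin kx\cos kx,\\
\tilde v\cdot\nabla\curl\tilde v&=-k\big(b'\Lambda b-b\,(\Lambda b)'\big)\sin kx\cos kx .
\end{align*}
The self-interactions of the two waves cancel in the sum:
\begin{equation}\label{pair}
\curl(v\cdot\nabla v+\tilde v\cdot\nabla\tilde v)=-kU(\Lambda b)\sin kx .
\end{equation}

\noindent\emph{Two streams.}
A single pair would require inverting $\Lambda$, which destroys compact support. We avoid this by using a constant stream and a sheared one.

Let $\chi$ be a cut-off function equal to $1$ on $I$, supported in the $h/4$-neighborhood of $I$, with $|\chi'|\lesssim1/h$. Fix $z_0\in I$ and put $y=(z-z_0)/h$. For $\mu>0$ define
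\[
U_1=\mu\chi,\qquad U_2=\mu\chi y,\qquad\alpha=\frac r{\mu k^3},\qquad b_2=\frac h2\alpha',\qquad b_1=\alpha-yb_2 .
\]
Since $\Lambda(yb_2)=y\Lambda b_2+\frac2hb_2'=y\Lambda b_2+\alpha''$, we have
\[
U_1\Lambda b_1+U_2\Lambda b_2=\mu(\Lambda\alpha-\alpha'')=-\mu k^2\alpha=-\frac rk .
\]
By (\ref{pair}), the four fields built from $(U_1,b_1)$ and $(U_2,b_2)$ produce exactly $r(z)\sin kx$. They are admissible.

\medskip\noindent\emph{The cost.}
We have $|U_i'|\lesssim\mu/h$, and $|b_i^{(n)}|\lesssim M/(\mu k^3h^n)$ for $n\le2$. As $kh\ge\frac18$, the second derivatives of $b_i\cos kx$ and $b_i\sin kx$ are $\lesssim M/(\mu k)$. All four fields are supported in a layer of thickness at most $3h$. Therefore
\[
\sum_{i=1}^4\E(v_i)\lesssim\frac{\mu^2}h+\frac{hM^2}{\mu^2k^2}.
\]
The choice $\mu^2=hM/k$ gives the claim. \qed

\section{Appendix: the upper bound for approximate solutions}

The following statement is not used in the proofs of Theorems \ref{th1} and \ref{th2}. It shows that Theorem \ref{th1} is sharp up to logarithms.

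\begin{proposition}
Let $\Ra$ be large. There is $\eta_0>0$, depending on $\Ra,\Pr,L,d$, such that every $\eta$-solution with $\eta\le\eta_0$ satisfies (\ref{CNO}).
\end{proposition}

\begin{proof}
We indicate the one change that is needed in \cite[Section 2]{CNO}. That proof starts from
\[
\Nu\le\frac1\delta+\frac1\delta\int_0^\delta\langle Tu^z\rangle\,dz
\]
and splits $u^z$ into horizontal frequency bands $\mathbb P_ju^z$. The lowest and the highest frequencies are estimated using only the temperature equation, incompressibility, the boundary conditions and (\ref{energy}). These all hold here.

The momentum equation enters for the $O(\ln\Ra)$ intermediate bands. For each of them, maximal regularity and (\ref{hardy}) give
\begin{equation}\label{band}
\frac1\delta\int_0^\delta\langle|\mathbb P_jV^z|\rangle\,dz\lesssim\delta^2\Ra\Big(1+\frac\Nu\Pr\Big),
\end{equation}
where $V$ solves the non-stationary Stokes equations with the force $\Ra\,Te_z-\frac1\Pr u\cdot\nabla u$ and zero initial data.

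For an $\eta$-solution we have $u=V+V_e$, where $V_e$ solves the Stokes equations with the force $\partial_tG+g$ and the initial datum $u(0)$. Let $\mathcal A$ be the Stokes operator, $\Pi$ the Leray projection, and $S(t)=\exp(-t\,\Pr\,\mathcal A)$. Integrating by parts in Duhamel's formula,
\begin{multline*}
V_e(t)=S(t)\big(u(0)-\Pr\,\Pi G(0)\big)+\Pr\,\Pi G(t)\\
+\Pr\int_0^t\big(S(t-s)\Pi g(s)-\Pr\,\mathcal AS(t-s)\Pi G(s)\big)\,ds .
\end{multline*}
The projection $\Pi$ maps $C^1$ boundedly into the domain of $\mathcal A^{1/8}$, which involves no tangential boundary condition. Hence
\[
\|\mathcal AS(t)\Pi G\|_{L^2}\le C\,t^{-7/8}e^{-t/C}\|G\|_{C^1}.
\]
This kernel is integrable in $t$, so the long-time average of $\|V_e\|_{L^2}$ is at most $C\eta$, with $C=C(\Pr,L,d)$.

Replacing $V$ by $u$ in (\ref{band}) therefore adds at most $C\eta\,\delta^{-1/2}$ for each band. The value of $\delta$ chosen in \cite{CNO} is bounded below in terms of $\Ra$ and $\Pr$, because $\Nu\lesssim\Ra^{1/2}$. For small $\eta$ the added terms sum to at most $1$, and the rest of the proof is unchanged.
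\end{proof}

\end{document}
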